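\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Matricial Polynomials in Free Random Variables]{Matricial Polynomials in Freely Independent Random Variables: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shlyakhtenko and Skoufranis on the distributions of matricial polynomials in freely independent random variables. The main step is that the Atiyah Property passes to free products. We deduce this from the rank--nullity formula by splitting a vector according to the last letter of reduced words. Complete proofs of the assertions on Cauchy transforms and spectra are included.
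\end{abstract}

\maketitle

\section{Introduction}

The distribution of a polynomial in freely independent random variables is determined by the distributions of the variables, but it can seldom be written down. One therefore asks for its qualitative features, such as the sizes of its atoms and the regularity of its density. Shlyakhtenko and Skoufranis \cite[Theorem 1.1]{SS} obtained the following description. Throughout, random variables belong to a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$, and they are called freely independent if the von Neumann algebras they generate are.

\begin{thm}\label{main}
Let $X_1,\dots,X_n$ be freely independent normal random variables with distributions $\mu_1,\dots,\mu_n$. Let $T$ be a normal $\ell\times\ell$ matrix of polynomials in the $X_j$ and $X_j^*$, with distribution $\mu$ and spectrum $K=\operatorname{supp}\mu$. Assume that
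\begin{itemize}
\item[(Z)] whenever $X_j^*$ occurs in $T$, the non-atomic part of $\mu_j$ gives either none or all of its mass to each real algebraic subset of $\C$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item If, for each $j$, the atoms of $\mu_j$ have masses in $\frac1{d_j}\Z$ with $d_j\in\mathbb N$, then the atoms of $\mu$ have masses in $\frac1{d\ell}\Z$, where $d=\prod_jd_j$. One may even take $d=\operatorname{lcm}(d_1,\dots,d_n)$.
\item If no $\mu_j$ has an atom, then the atoms of $\mu$ have masses in $\frac1\ell\Z$.
\end{enumerate}
Suppose now that the $X_j$ are all semicircular or all Haar unitaries, and that $T=T^*$.
\begin{enumerate}
\setcounter{enumi}{2}
\item $K$ has at most $\ell$ connected components, each a closed interval or a point.
\item Each component of $K$ has mass in $\frac1\ell\Z$.
\item The Cauchy transform $G_\mu(z)=\int(z-x)^{-1}\,d\mu(x)$ is algebraic.
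\item There are a finite set $A\subset\R$, a number $\delta>0$, and an analytic function $g$ on
\[
W=\{|\operatorname{Im}z|<\delta\}\setminus\bigcup_{a\in A}\bigl(a-i[0,\infty)\bigr)
\]
equal to $G_\mu$ on $\{0<\operatorname{Im}z<\delta\}$, with the following properties. On a component $I$ of $\R\setminus A$, the measure $\mu$ vanishes if $I\not\subseteq K$ and has density $-\frac1\pi\operatorname{Im}g$ if $I\subseteq K$. For each $a\in A$ there is an $N\in\mathbb N$ such that, for $z\in W$ near $a$, the function $(z-a)^Ng(z)$ is a convergent power series in the root $(z-a)^{1/N}$ with cut $a-i[0,\infty)$.
\item If $K\subseteq[0,\infty)$, then $\lim_{\epsilon\to0}\int_\epsilon^1\ln x\,d\mu(x)>-\infty$.
\end{enumerate}
\end{thm}

Condition (Z) is automatic for self-adjoint variables and for unitaries, since a real algebraic set either contains a given line or circle or meets it in a finite set. It is vacuous for polynomials without adjoints. It is not stated in \cite{SS}, but parts (1) and (2) are false if it is dropped: when $X$ is uniformly distributed on $[0,1]\cup(i+[0,1])$, the variable $X-X^*$ has two atoms of mass $\frac12$. Corollary \ref{exact} gives the necessary and sufficient condition, so the assertion of \cite{SS} is proved here for every tuple for which it is true. We have also read ``connected subset'' as ``component'' in (4) and supplied the factor $-\frac1\pi$ in (6).

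Parts (1) and (2) are the heart of the theorem. In \cite{SS} they come from the main result of that paper, that the Atiyah Property survives a free product with the group algebra of a free group. This extends Linnell's theorem on free groups \cite{Li}. The argument follows Schick \cite{Sc} and uses a Fredholm module over a von Neumann algebra together with an exhaustion by submodules. Mai, Speicher, and Yin \cite{MSY} later treated the non-atomic case by means of inner rank, the free field, and a criterion involving finite rank operators. Arizmendi, C\'ebron, Speicher, and Yin \cite{ACSY} built on that work to allow atoms. For free products of groups, S\'anchez-Peralta \cite{SP} proved permanence using universal localization.

Our proof of (1) and (2) needs only the reduced word decomposition of a free product and the rank--nullity formula. An equation $T\xi=0$ over two free algebras is equivalent to a pair of equations $a_1\xi=a_2\xi=0$, one over each algebra. Lemma \ref{key} produces a scalar matrix $v$, with $k$ columns say, such that
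\[
\dim(\ker a_1\cap\ker a_2)=\dim\ker(a_1v)+\dim\ker(a_2v)-k.
\]
It follows at once that the Atiyah Property passes to arbitrary free products (Theorem \ref{free}). No approximation, index theory, or division ring is involved, and Linnell's theorem on free groups is a corollary. (The technical statement \cite[Theorem 3.1]{SS} also allows an auxiliary tensor factor. That variant plays no role in Theorem \ref{main}, and we do not prove it.)

The closest antecedent of Lemma \ref{key} is due to Belinschi, Bercovici, and Liu \cite[Section 3]{BBL}. They obtain a dimension formula of this shape for the kernel of a sum of variables that are free over a subalgebra, using analytic subordination and a non-commutative Julia--Carath\'eodory theorem. The idea of cutting down to the smallest scalar subspace that carries the kernel appears there, and a related reduction appears in \cite{MSY}. Our contribution is to work with an intersection of kernels, for which the identity \eqref{split} replaces the analytic theory. A recent preprint on graphs of groups \cite{GG} also refers to \cite{BBL}; its text was not available to us, and it may overlap with Lemma \ref{key}.

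Part (5) is due to Sauer \cite{Sa} for Haar unitaries, and \cite{SS} adapts his proof, which rests on Sch\"utzenberger's theorem on Hadamard products of non-commutative power series. In Section \ref{sec:alg} we treat both cases with one recursion for walks on a tree and the Jacobian criterion. These are known tools; see \cite{Ao} for free groups, \cite{Ka} for matrix semicircular variables, and \cite{An} for a more general algebraicity theorem. Parts (6) and (7) follow from (5), as observed in \cite{AZ,Sa,SS}.

Parts (3) and (4) are quoted in \cite{SS} from the $K$-theory computation of Pimsner and Voiculescu \cite{PV}. To keep the paper self-contained, Section \ref{sec:gaps} gives the direct argument of Connes \cite{Co} (see also \cite{Ef,ASS}). Nothing in that section is new.

\section{The Atiyah Property for Subalgebras of $\M$}

This section recalls the Atiyah Property and verifies it for a single normal variable.

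Let $\cH=L_2(\M,\tau)$, and let $\tau_m=\operatorname{Tr}\otimes\tau$ be the unnormalized trace on $M_m(\M)$. A \emph{submodule} of $\cH^m=\C^m\otimes\cH$ is a closed subspace $\K$ invariant under right multiplication by $\M$. Its projection $p$ lies in $M_m(\M)$, and $\dim\K:=\tau_m(p)$. Every bounded right $\M$-linear map $F:\K\to\cH^k$ satisfies the rank--nullity formula
\begin{equation}\label{rn}
\dim\K=\dim\ker F+\dim\overline{F\K},
\end{equation}
because the polar decomposition of $F$ makes the projections onto $\K\ominus\ker F$ and $\overline{F\K}$ equivalent. In particular, bounded module bijections preserve dimension. Matrices over $\M$ act on the left. The kernel projection of a matrix $a$ is a spectral projection of $a^*a$, so $\dim\ker a$ may be computed in any von Neumann subalgebra containing the entries of $a$.

\begin{defn}[cf.\ {\cite[Definition 2.1]{SS}}]
Let $\Gamma$ be a group with $\Z\subseteq\Gamma\subseteq\R$. A unital subalgebra $\A\subseteq\M$, not necessarily self-adjoint, has the \emph{Atiyah Property with group $\Gamma$} if $\dim\ker a\in\Gamma$ for every rectangular matrix $a$ over $\A$.
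\end{defn}

The next lemma uses the argument by minors of \cite[Lemma 2.2]{SS}.

\begin{lem}\label{one}
Let $X$ be normal with distribution $\nu$, and let $\mathcal P$ be $\C[z]$ or $\C[z,\bar z]$. Suppose that $\nu(Z)\in\Gamma$ whenever $Z\subseteq\C$ is the common zero set of a family in $\mathcal P$. Then $\{f(X):f\in\mathcal P\}$ has the Atiyah Property with group $\Gamma$.
\end{lem}

\begin{proof}
Let $a$ be a matrix over $\mathcal P$ with $m$ columns. In $M_m(L_\infty(\nu))$ the kernel projection of $a(X)$ is computed pointwise, so
\[
\dim\ker a(X)=\int\bigl(m-\operatorname{rank}a(z)\bigr)\,d\nu(z)=\sum_{k=1}^m\nu\{z:\operatorname{rank}a(z)<k\}.
\]
The $k$th set is the common zero set of the $k\times k$ minors of $a$.
\end{proof}

\section{Atiyah Property for Free Products}

We now state the permanence theorem and derive parts (1) and (2) of Theorem \ref{main} from it. Its proof occupies the next section.

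\begin{thm}\label{free}
Let $\A_1,\dots,\A_n$ be unital subalgebras of $\M$ that generate freely independent von Neumann algebras. If each $\A_j$ has the Atiyah Property with group $\Gamma$, then so does the algebra they generate.
\end{thm}

\begin{cor}[{see \cite[Corollary 3.3]{SS}}]
If $\A$ has the Atiyah Property with group $\Gamma$, then so does $\A*\C\F_n$ with the free product trace.
\end{cor}

\begin{proof}
The group algebra $\C\F_n$ is generated by $n$ free copies of the $*$-algebra of a Haar unitary. Each has the Atiyah Property with group $\Z\subseteq\Gamma$ by Lemma \ref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
Let $d$ be a common multiple of the $d_j$. Put $\mathcal P_j=\C[z,\bar z]$ if $X_j^*$ occurs in $T$, and $\mathcal P_j=\C[z]$ otherwise. Let $Z$ be a common zero set of members of $\mathcal P_j$. The non-atomic part of $\mu_j$ has total mass in $\frac1d\Z$, and it gives none or all of this mass to $Z$. This is (Z) in the first case; in the second, $Z$ is finite or equal to $\C$. Adding the atoms that lie in $Z$, we get $\mu_j(Z)\in\frac1d\Z$.

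By Lemma \ref{one} and Theorem \ref{free}, the entries of $T$ lie in an algebra with the Atiyah Property with group $\frac1d\Z$. Therefore
\begin{equation}\label{atom}
\mu(\{\lambda\})=\tfrac1\ell\dim\ker(T-\lambda)
\end{equation}
belongs to $\frac1{d\ell}\Z$ for every $\lambda\in\C$. Part (2) is the case $d=1$.
\end{proof}

Without (Z), the same argument gives an exact criterion.

\begin{cor}\label{exact}
For freely independent normal variables $X_j$ with distributions $\mu_j$, and $d\in\mathbb N$, the following are equivalent.
\begin{itemize}
\item[(a)] For all $\ell$, every atom of every normal $\ell\times\ell$ matrix of polynomials in the $X_j$ and $X_j^*$ has mass in $\frac1{d\ell}\Z$.
\item[(b)] $\mu_j(Z)\in\frac1d\Z$ for every $j$ and every real algebraic set $Z\subseteq\C$.
\end{itemize}
\end{cor}

\begin{proof}
Lemma \ref{one}, Theorem \ref{free}, and \eqref{atom} show that (b) implies (a). Conversely, $Z$ is the zero set of a single real polynomial $f$, and $\mu_j(Z)$ is the mass at $0$ of the distribution of $f(X_j)$.
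\end{proof}

\section{Proof of Theorem \ref{free}}

Freeness enters the proof through the following lemma.

\begin{lem}\label{key}
Let $\M$ be generated by freely independent von Neumann subalgebras $\M_1$ and $\M_2$. For $i=1,2$ let $a_i$ be a matrix over $\M_i$ with $m$ columns, and suppose that $\K=\ker a_1\cap\ker a_2$ is non-zero. Then there are an integer $k$ and a scalar $m\times k$ matrix $v$ such that
\[
\dim\K=\dim\ker(a_1v)+\dim\ker(a_2v)-k.
\]
\end{lem}

\begin{proof}
A reduced word is a product of elements of trace zero taken alternately from $\M_1$ and $\M_2$. Freeness gives the orthogonal decomposition $\cH=\C1\oplus\cH_1\oplus\cH_2$, where $\cH_i$ is the closed span of the reduced words whose \emph{rightmost} letter is in $\M_i$ (see \cite{VDN}). Let $P_0,P_1,P_2$ be the three projections, acting on $\cH^m$ coordinatewise. Left multiplication by $\M_1$ can only add, change, or remove a leftmost letter from $\M_1$, so it preserves $\cH_2$. As $\M_1$ is self-adjoint, it commutes with $P_2$. In the same way $\M_2$ commutes with $P_1$.

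Write $P_0\K=V\otimes1$ with $V\subseteq\C^m$, and let $k=\dim_\C V$. If $\xi\in\K$, $\lambda\in V^\perp$, and $x\in\M$, then $\xi x^*\in\K$, and so
\[
\langle\xi,\lambda\otimes x\rangle=\langle\xi x^*,\lambda\otimes1\rangle=0.
\]
Hence $\K\subseteq V\otimes\cH$. Put $\K_i=\ker a_i\cap(V\otimes\cH)$, so that $\K=\K_1\cap\K_2$.

For $\xi\in\K$ the commutation relations give $P_2\xi\in\K_1$ and $P_1\xi\in\K_2$. Thus
\begin{equation}\label{split}
P_0\xi=(\xi-P_2\xi)-P_1\xi\in\K_1+\K_2.
\end{equation}
So $\K_1+\K_2$ contains $V\otimes1$. Being invariant under right multiplication by $\M$, it is dense in $V\otimes\cH$.

The map $\K_1\oplus\K_2\to V\otimes\cH$, $(\xi,\eta)\mapsto\xi-\eta$, therefore has dense range, and its kernel is a copy of $\K$. By \eqref{rn},
\[
\dim\K_1+\dim\K_2=\dim\K+k.
\]
Let the columns of $v$ be a basis of $V$. Then $v$ maps $\ker(a_iv)$ bijectively onto $\K_i$, and the formula follows.
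\end{proof}

To apply the lemma we use a form of the standard linearization trick. Suppose that $T=\sum_{k=1}^sb_k\,x_{k1}\cdots x_{kr}$, where $r\ge2$, $x_{ki}\in\M$, and the $b_k$ are scalar matrices with $\ell$ columns. Then
\begin{equation}\label{factor}
T=L_1L_2\cdots L_r,
\end{equation}
where $L_1$ is the block row $(b_kx_{k1})_k$, $L_r$ is the block column $(x_{kr}I_\ell)_k$, and $L_i=\operatorname{diag}(x_{ki}I_\ell)_k$ for $1<i<r$.

\begin{proof}[Proof of Theorem \ref{free}]
The von Neumann algebra generated by $\A_1,\dots,\A_{n-1}$ is free from the one generated by $\A_n$. By induction we may therefore take $n=2$, and we may assume that $\A_1$ and $\A_2$ generate $\M$.

Let $T$ be a matrix over the algebra generated by $\A_1$ and $\A_2$. Insert factors $1$ in its monomials so that all have the same length $r\geq2$, with odd-numbered factors in $\A_1$ and even-numbered factors in $\A_2$. In \eqref{factor}, $L_i$ is then a matrix over $\A_1$ for odd $i$ and over $\A_2$ for even $i$. Consider the system
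\[
L_1\xi_1=0,\qquad L_2\xi_2=\xi_1,\qquad\dots,\qquad L_r\xi_r=\xi_{r-1}
\]
in the unknown $\xi=(\xi_1,\dots,\xi_r)$. The map $\xi\mapsto\xi_r$ is a bounded module bijection from its solution space onto $\ker T$. The odd-numbered equations read $a_1\xi=0$ for a matrix $a_1$ over $\A_1$, and the even-numbered ones read $a_2\xi=0$ for a matrix $a_2$ over $\A_2$. Thus either $\ker T=0$ or, by Lemma \ref{key},
\[
\dim\ker T=\dim\ker(a_1v)+\dim\ker(a_2v)-k.
\]
Since $v$ is scalar, $a_iv$ is a matrix over $\A_i$, and all three terms lie in $\Gamma$.
\end{proof}

\section{Algebraic Cauchy Transforms for Semicircular Variables and Haar Unitaries}\label{sec:alg}

In this section we prove parts (5), (6), and (7) of Theorem \ref{main}. We begin with the Jacobian criterion.

\begin{lem}\label{jac}
Suppose that $f=(f_1,\dots,f_s)\in\C[[t]]^s$ satisfies $f=f(0)+t\Phi(t,f)$ for a polynomial map $\Phi$. Then each $f_i$ is algebraic over $\C(t)$.
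\end{lem}

\begin{proof}
Otherwise the field $\C(t,f_1,\dots,f_s)$ has a non-zero derivation $\partial$ vanishing on $\C(t)$: differentiate with respect to one member of a transcendence basis, and recall that derivations extend to algebraic extensions in characteristic zero. The chain rule gives $(I-tJ)\,\partial f=0$, where $J\in M_s(\C[[t]])$ is the Jacobian of $\Phi$ in its last $s$ variables, evaluated at $(t,f)$. Since $\det(I-tJ)$ has constant term $1$, we get $\partial f=0$. Hence $\partial=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (5)]
Semicircular variables may be taken to have mean $0$ and variance $1$. Regard $\Sigma=\{X_j,X_j^*:1\le j\le n\}$ as an alphabet. It has $n$ letters in the semicircular case and $2n$ in the unitary case. In the first case call every word admissible; in the second, call a word admissible if it has no two adjacent letters $y,y^*$.

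We use the usual models, the full Fock space and the left regular representation \cite{VDN}. In both, the admissible words form an orthonormal basis, $\tau$ is the vector state of the empty word $e$, and $y\in\Sigma$ acts as $C_y+(C_{y^*})^*$. Here $C_y$ sends $w$ to $yw$ if that word is admissible, and to $0$ otherwise.

Factor $T$ as in \eqref{factor} with all $x_{ki}\in\Sigma\cup\{1\}$. Let $L$ be the square block matrix with $L_i$ in position $(i,i+1)$, indices modulo $r$, and zeros elsewhere. Then $L=c_0\otimes1+\sum_{y\in\Sigma}c_y\otimes y$ for scalar matrices $c_0,c_y$. The $(1,1)$ block of $L^k$ is $T^{k/r}$ if $r$ divides $k$, and is $0$ otherwise.

Consider walks on admissible words with steps $w\to w$, $w\to yw$, and $yw\to w$, of weights $tc_0$, $tc_y$, and $tc_{y^*}$ respectively. The weight of a walk is the product of the weights of its steps, with later steps on the left. Let $f_w$ be the matrix of formal power series obtained by summing the weights of all walks from $w$ to $w$ that visit no shorter word. For $w\neq e$, it depends only on the first letter of $w$. Moreover,
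\[
f_e=\sum_{k\ge0}t^k(\operatorname{id}\otimes\tau)(L^k).
\]
Cut a non-trivial walk at its last visit to $w$ before the end. The final piece is either the step $w\to w$, or a step to some $yw$ followed by a walk counted by $f_{yw}$ and a step back. Hence
\[
f_x=I+tc_0f_x+t^2\sum_{y\in\Sigma:\ yx\text{ admissible}}c_{y^*}f_y\,c_yf_x\qquad(x\in\Sigma\cup\{e\}).
\]

By Lemma \ref{jac}, the entries of $f_e$ are algebraic over $\C(t)$. The normalized trace of its $(1,1)$ block is $M(t^r)$, where $M(s)=\sum_{k\geq0}s^k\int x^k\,d\mu(x)$. As $\C(t)$ is algebraic over $\C(t^r)$, the series $M(s)$ is algebraic over $\C(s)$. Finally, $G_\mu(z)=z^{-1}M(z^{-1})$ for large $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (6) and (7)]
By (5) and the identity theorem, there is an irreducible polynomial $Q(z,w)$ with $Q(z,G_\mu(z))=0$ on the upper half-plane. Let $B$ be the finite set consisting of $0$ and the zeros of the leading coefficient and the discriminant of $Q$ in $w$. Put $A=B\cap\R$, and take $\delta>0$ smaller than $|\operatorname{Im}b|$ for all $b\in B\setminus\R$.

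Over $\C\setminus B$ the roots of $Q$ form an unbranched covering. The domain $W$ is simply connected and misses $B$, so $G_\mu$ continues from the upper strip to an analytic root $g$ on $W$. Stieltjes inversion shows that $\mu$ has density $-\frac1\pi\operatorname{Im}g$ on each component $I$ of $\R\setminus A$. This density is real-analytic. If $I\not\subseteq K$, it vanishes on an open subinterval and hence on $I$.

Near $a\in A$ the domain $W$ is a slit disc. By Puiseux's theorem, a branch of an algebraic function on a small slit disc is a convergent Laurent series in some $(z-a)^{1/N}$ with finitely many negative terms. After $N$ is replaced by a large multiple, $(z-a)^Ng(z)$ has no negative terms. This proves (6).

Since $0\in A$, the density on some interval $(0,\epsilon)$ is such a series in $x^{1/N}$. It is either zero or asymptotic to $cx^\alpha$ with $c>0$. In the second case $\alpha>-1$ because $\mu$ is finite, so $x^\alpha\ln x$ is integrable at $0$. This proves (7).
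\end{proof}

\section{Connected Components of the Spectrum}\label{sec:gaps}

It remains to prove parts (3) and (4), which rest on the following known fact.

\begin{lem}[see \cite{PV,Co}]\label{proj}
If $p\in M_\ell(C^*_{\mathrm{red}}(\F_n))$ is a projection, then $\tau_\ell(p)\in\Z$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n$ be the free generators. Define $U:\ell_2(\F_n)\to\ell_2(\F_n)\otimes\C^n$ by $U\delta_e=0$ and
\[
U\delta_h=\begin{cases}\delta_h\otimes e_j&\text{if $h$ ends in $u_j$,}\\ \delta_{hu_j}\otimes e_j&\text{if $h$ ends in $u_j^{-1}$.}\end{cases}
\]
It maps $\{\delta_h:h\ne e\}$ bijectively onto the standard basis, so $UU^*=I$ and $\pi(x)=U^*(x\otimes I_n)U$ is a non-unital $*$-homomorphism. Apply $\pi$ to matrices entrywise. If $h$ is longer than $\gamma\in\F_n$, then $\gamma h$ and $h$ end in the same letter, so $\pi(\gamma)\delta_h=\delta_{\gamma h}$. Thus $y-\pi(y)$ has finite rank for all $y\in M_\ell(\C\F_n)$.

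Choose such a $y$, self-adjoint, with $\|y-p\|<\frac14$. Its spectrum lies within $\frac14$ of $\{0,1\}$. Let $q$ be its spectral projection for $(\frac12,\infty)$. Then $\|q-p\|<1$, so $q$ and $p$ are unitarily equivalent and $\tau_\ell(q)=\tau_\ell(p)$. The corresponding spectral projection of $\pi(y)$ is $\pi(q)$, whence
\[
D:=q-\pi(q)=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-y)^{-1}\bigl(y-\pi(y)\bigr)\bigl(z-\pi(y)\bigr)^{-1}\,dz.
\]
The integrand is continuous in trace norm, so $D$ is of trace class. At the basis vector $e_i\otimes\delta_h$, the diagonal entry of $q$ is $\tau(q_{ii})$. That of $\pi(q)$ is also $\tau(q_{ii})$ if $h\ne e$, and is $0$ if $h=e$. Hence $\operatorname{Tr}D=\tau_\ell(q)$.

Put $S=I-q-\pi(q)$. Then $SD=-DS$ and $S^2=I-D^2$. For $0<\lambda<1$, the operator $S$ therefore maps $\ker(D-\lambda)$ bijectively onto $\ker(D+\lambda)$. Only the eigenvalues $\pm1$ contribute to $\operatorname{Tr}D$, which is thus an integer.
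\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (3) and (4)]
A semicircular law is the image of Haar measure under the continuous map $e^{i\theta}\mapsto\kappa(|\theta|/\pi)$, $|\theta|\le\pi$, where $\kappa$ is its quantile function. In both cases we may therefore assume, without changing $\mu$, that $T\in M_\ell(C^*_{\mathrm{red}}(\F_n))$.

The indicator of a non-empty relatively clopen subset of $K$ is continuous on $K$. By Lemma \ref{proj}, the mass of such a subset is a positive multiple of $\frac1\ell$. A partition of $K$ into such subsets thus has at most $\ell$ members. In a partition with the largest possible number of members, each member is connected, so the members are the components of $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} G. W. Anderson, \emph{Preservation of algebraicity in free probability}, arXiv:1406.6664.

\bibitem{AZ} G. W. Anderson and O. Zeitouni, \emph{A law of large numbers for finite-range dependent random matrices}, Comm. Pure Appl. Math. \textbf{61} (2008), 1118--1154.

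\bibitem{Ao} K. Aomoto, \emph{Spectral theory on a free group and algebraic curves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 297--318.

\bibitem{ACSY} O. Arizmendi, G. C\'ebron, R. Speicher, and S. Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, arXiv:2107.11507.

\bibitem{ASS} J. Avron, R. Seiler, and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BBL} S. T. Belinschi, H. Bercovici, and W. Liu, \emph{The atoms of operator-valued free convolutions}, arXiv:1903.09002.

\bibitem{Co} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985), 41--144.

\bibitem{Ef} E. G. Effros, \emph{Why the circle is connected: an introduction to quantized topology}, Math. Intelligencer \textbf{11} (1989), 27--34.

\bibitem{Ka} V. Kargin, \emph{Binary matrix semicircles and the poles of inverse matrix pencils}, arXiv:2607.26222.

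\bibitem{Li} P. A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{MSY} T. Mai, R. Speicher, and S. Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, arXiv:1905.08187.

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{$K$-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{SP} P. S\'anchez-Peralta, \emph{Universal localizations, Atiyah conjectures and graphs of groups}, arXiv:2409.12268.

\bibitem{Sa} R. Sauer, \emph{Power series over the group ring of a free group and applications to Novikov--Shubin invariants}, High-Dimensional Manifold Topology, World Scientific, 2003, 449--468.

\bibitem{Sc} T. Schick, \emph{Integrality of $L^2$-Betti numbers}, Math. Ann. \textbf{317} (2000), 727--750.

\bibitem{SS} D. Shlyakhtenko and P. Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291. Statements and numbering are cited from arXiv:1305.1920.

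\bibitem{VDN} D. Voiculescu, K. Dykema, and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem{GG} \emph{The strong Atiyah conjecture for graphs of groups with arbitrary edge groups}, preprint, arXiv:2612.50377.

\end{thebibliography}

\end{document}
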